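\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cX}{{\cal X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Holomorphic spheres and the stable value\\
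of pseudo symplectic capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu bounded his pseudo symplectic capacities of Hofer--Zehnder type by the
area of a homology class with a nonzero Gromov--Witten invariant. We replace
this bound by a smaller one, the max--min area of chains of holomorphic
curves, and prove that the new inequality becomes an equality after
stabilization by symplectic tori. This holds for every closed symplectic
manifold and every pair of homology classes. The main step constructs
autonomous Hamiltonians without fast periodic orbits from a single almost
complex structure without short chains of spheres. We also give a K\"ahler
manifold on which the new bound is finite although all Gromov--Witten
invariants of nonzero classes vanish. As applications we compute the stable
capacity of a point and a hyperplane section in every projective manifold,
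and of two points in every closed symplectic four-manifold.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A Hamiltonian that climbs too far between two cycles has a fast periodic
orbit, provided that the cycles are joined by holomorphic curves which cannot
be perturbed away. This principle goes back to Hofer and Viterbo \cite{HV}.
Liu and Tian \cite{LT} extended it to Gromov--Witten invariants of any genus,
and Lu \cite{Lu} gave it a general quantitative form by means of pseudo
symplectic capacities. Usher \cite{Us} found a Floer-theoretic proof in genus
zero for two point constraints. Fish and Hofer \cite{FH} derived the almost
existence of periodic orbits directly from holomorphic curves by adiabatic
neck stretching; see also \cite{Pr}. All these results lead from curves to
orbits. Matching lower bounds have come from explicit Hamiltonians on special
manifolds, usually with a group action (cf.\ \cite{Ca,HV,HS,Lu}). Our aim is
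to sharpen Lu's estimate and then to prove a converse on arbitrary closed
manifolds: after stabilization, chains of holomorphic spheres are the only
obstruction to slow Hamiltonians, and their area is the exact value of the
capacity.

\subsection{Pseudo capacities and Lu's estimate}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of
dimension at least four, and $\alpha_0,\alpha_\infty\in H_*(M;\Q)$ are
nonzero. A {\bf carrier} of a homology class is the support of a rational
singular cycle representing it. We define $X_H$ by $\omega(X_H,\cdot)=dH$,
and call a periodic orbit {\bf fast} if its period is less than $1$.

Consider the smooth functions $H\colon M\to[0,\infty)$ for which there are
compact submanifolds $P\subset\Int\,Q\subset Q\subset M$ of codimension zero,
with connected boundaries, such that:
\begin{description}
\item[(a)] $H=0$ on $P$ and $H=\max H$ on $M\setminus\Int\,Q$;
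\item[(b)] $\alpha_0$ has a carrier in $\Int\,P$, and $\alpha_\infty$ has one
in $M\setminus Q$;
\item[(c)] $0$ and $\max H$ are isolated among the critical values of $H$.
\end{description}
Lu's pseudo capacity $C^{(2)}_{HZ}(M,\omega;\alpha_0,\alpha_\infty)$ is the
supremum of $\max H$ over those $H$ which have no nonconstant fast periodic
orbit. Excluding only the contractible ones gives $C^{(2\circ)}_{HZ}$. For
$\alpha_0=\alpha_\infty=pt$ these are the Hofer--Zehnder capacity and its
$\pi_1$-sensitive version \cite[Lemma 1.4]{Lu}. We set $\sup\emptyset=0$ and
$\inf\emptyset=+\infty$, and we omit the arguments
$(M,\omega;\alpha_0,\alpha_\infty)$ when they are clear.

Let $\GW_g$ be the infimum of $\omega(A)$ over the classes $A$ for which some
genus $g$ Gromov--Witten invariant
$\Psi_{A,g,m+2}(C;\alpha_0,\alpha_\infty,\beta_1,\dots,\beta_m)$ is nonzero,
where $m\ge1$, $C\in H_*(\overline{\cal M}_{g,m+2};\Q)$ and
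$\beta_i\in H_*(M;\Q)$. Put $\GW=\inf_g\GW_g$. The main theorem of \cite{Lu},
Theorem 1.10 there, says that
\begin{equation}\label{e:Lu}
C^{(2)}_{HZ}\le\GW\qquad\mbox{and}\qquad C^{(2\circ)}_{HZ}\le\GW_0 .
\end{equation}

\subsection{An estimate by chains of holomorphic curves}

\begin{definition}\label{d:chain}
{\rm Let $J$ be an $\omega$-compatible almost complex structure, and let
$Z_0,Z_\infty\subset M$ be disjoint compact sets. A {\bf $J$-chain} from
$Z_0$ to $Z_\infty$ is a finite sequence of nonconstant $J$-holomorphic maps
from closed connected Riemann surfaces to $M$ such that the first image meets
$Z_0$, consecutive images meet, and the last image meets $Z_\infty$. It is
{\bf rational} if all the surfaces are spheres. Let $d_J(Z_0,Z_\infty)$ be
the infimum of the total areas of such chains, and $d^0_J(Z_0,Z_\infty)$ the
infimum over rational chains. Define
\[
\Ch=\sup d_J(Z_0,Z_\infty),\qquad \Ch_0=\sup d^0_J(Z_0,Z_\infty),
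\]
where the suprema run over all compatible $J$ and all disjoint carriers
$Z_0,Z_\infty$ of $\alpha_0,\alpha_\infty$.}
\end{definition}

Max--min quantities of this kind originate in \cite{Gr}. In dimension four
they are close to Hutchings' alternative ECH capacities \cite{Hu}, which
Beiner \cite{Be} has studied on closed manifolds.

\begin{theorem}\label{t:upper}
For every $(M,\omega;\alpha_0,\alpha_\infty)$,
\[
C^{(2)}_{HZ}\le\Ch\le\GW\qquad\mbox{and}\qquad
C^{(2\circ)}_{HZ}\le\Ch_0\le\GW_0 .
\]
\end{theorem}

The first inequality in each line is a quantitative version of the almost
existence theorem in \cite{FH}, and we use the adiabatic degeneration
introduced there. The proof needs no genus bound and no virtual class. The
gain over (\ref{e:Lu}) can be infinite.

\begin{theorem}\label{t:example}
There are a closed K\"ahler manifold $(M,\omega)$ of real dimension eight and
a class $\alpha\in H_6(M;\Q)$ such that all Gromov--Witten invariants of $M$
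in nonzero classes vanish, in every genus, and such that for
$\alpha_0=\alpha_\infty=\alpha$,
\[
0<C^{(2)}_{HZ}\le C^{(2\circ)}_{HZ}\le\Ch_0\le1,\qquad \GW=\GW_0=+\infty .
\]
\end{theorem}

\subsection{The converse and the stable equality}

\begin{definition}\label{d:stable}
{\rm A {\bf standard torus} is a product $\T=\prod_{i=1}^k(\R/R_i\Z)^2$, with
$k\ge0$ and $R_i>0$, equipped with $\omega_\T=\sum d\phi_i\wedge d\psi_i$.
Its Lagrangian subtori $\T_0=\{\phi=0\}$ and $\T_\infty=\{\psi=0\}$ meet in
one point. If $c$ is one of $C^{(2)}_{HZ}$, $C^{(2\circ)}_{HZ}$, $\Ch$,
$\Ch_0$, its {\bf stabilization} is
\[
\widehat c\,(M,\omega;\alpha_0,\alpha_\infty)=\sup_\T\,
c\bigl(M\times\T,\omega\oplus\omega_\T;
\alpha_0\times[\T_0],\alpha_\infty\times[\T_\infty]\bigr).
\]}
\end{definition}

Our main result is the following converse to Theorem~\ref{t:upper}. It makes
no regularity assumption on $J$ and no positivity or rationality assumption
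on $(M,\omega)$.

\begin{theorem}\label{t:converse}
Let $J$ be a compatible almost complex structure, let $Z_0,Z_\infty$ be
disjoint carriers of $\alpha_0,\alpha_\infty$, and let
$0<a<d^0_J(Z_0,Z_\infty)$. Then there is a standard torus $\T$ with
\[
C^{(2)}_{HZ}\bigl(M\times\T,\omega\oplus\omega_\T;
\alpha_0\times[\T_0],\alpha_\infty\times[\T_\infty]\bigr)\ge a .
\]
\end{theorem}

\begin{theorem}\label{t:equality}
For every $(M,\omega;\alpha_0,\alpha_\infty)$,
\begin{equation}\label{e:equality}
\Ch_0\ \le\ \widehat C^{(2)}_{HZ}=\widehat C^{(2\circ)}_{HZ}
=\widehat\Ch=\widehat\Ch_0\ \le\ \GW_0 .
\end{equation}
\end{theorem}

Thus $\widehat\Ch_0$ is the least upper bound for either pseudo capacity that
holds on all closed manifolds and, like $\GW_0$, does not increase under
stabilization. The theorem also produces curves from dynamics: if the stable
capacity of $(pt,pt)$ is finite, then for every compatible $J$ any two points
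of $M$ are joined by a rational $J$-chain.

The proof of Theorem~\ref{t:converse} treats the Cauchy--Riemann equation as
a control system on a space of loops. A duality argument, in the spirit of
Vinter's theorem on smooth subsolutions \cite{Vi}, gives a function of loops
that increases along this system more slowly than area does. Such a function
is nonlocal, like the functionals behind Hamiltonian delay equations
\cite{AFS}. We make it local by adding variables that record exponential
averages of the past of a loop, as in the linear chain trick for delay
equations \cite{Ma}, together with their conjugate momenta. These variables
become the coordinates of $\T$.

\subsection{Projective manifolds and four-manifolds}

Whenever $\Ch_0=\GW_0$, all terms in (\ref{e:equality}) agree. We record two
general cases.

\begin{corollary}\label{c:values}
{\rm (i)} Let $M$ be a complex projective manifold with a K\"ahler form
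$\omega$ and a hyperplane section $D$. Then
\[
\widehat C^{(2)}_{HZ}(M,\omega;pt,[D])=\GW_0(M,\omega;pt,[D]),
\]
and this number is the least area of a rational curve through a very general
point. In particular, it is finite if and only if $M$ is uniruled.

\noindent{\rm (ii)} For every closed symplectic four-manifold,
\[
\widehat C^{(2)}_{HZ}(M,\omega;pt,pt)=\GW_0(M,\omega;pt,pt).
\]
\end{corollary}

One would like to omit the torus from Theorem~\ref{t:converse}. This is
impossible, even if only contractible orbits are excluded.

\begin{example}\label{x:dP}
{\rm For a del Pezzo surface of degree two with a K\"ahler form in the class
$c_1$, and $\alpha_0=\alpha_\infty=pt$, one has
$C^{(2)}_{HZ}=C^{(2\circ)}_{HZ}\le2$ but $\Ch_0=\widehat C^{(2)}_{HZ}=3$.}
\end{example}

\begin{remark}
{\rm The proof gives no bound on the dimension of $\T$. It also needs the
middle-dimensional classes $[\T_0]$ and $[\T_\infty]$. We do not know whether
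they can be replaced by $pt$ and $[\T]$, and we claim no new lower bound for
the ordinary Hofer--Zehnder capacity.}
\end{remark}

Section~2 proves Theorem~\ref{t:upper}. Section~3 contains three lemmas from
which Theorems~\ref{t:converse} and \ref{t:equality} are derived in
Section~4. Theorem~\ref{t:example} is proved in Section~5, and
Corollary~\ref{c:values} and Example~\ref{x:dP} in Section~6. The Appendix
lists the standard properties (G1)--(G5) of Gromov--Witten invariants that we
use. They enter only in the comparisons with $\GW$ and $\GW_0$.

\section{The proof of Theorem~\ref{t:upper}}

The inequalities $\Ch\le\GW$ and $\Ch_0\le\GW_0$ follow from (G1): if a
stable map meets two disjoint sets, some of its nonconstant components form a
chain between them, and this chain is rational in genus zero. We prove the
other two inequalities together. Words in square brackets apply to
$C^{(2\circ)}_{HZ}\le\Ch_0$.

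Let $H\not\equiv0$ satisfy (a)--(c) and have no nonconstant [contractible]
fast periodic orbit. Let $Z_0,Z_\infty$ be the carriers in (b). Fix
$0<b<b'<1$. By Sard's theorem there is a finite union $I\subset(0,\max H)$ of
compact intervals of regular values with total length $|I|\ge b\max H$. Put
$W=H^{-1}(I)$ and $X=X_H$. We fix a compatible structure $J_1$ and use its
metric to measure vectors.

\begin{lemma}\label{l:gap}
There is $\delta>0$ such that every smooth {\rm[}contractible in $M${\rm]}
loop $\gamma\colon\R/T\Z\to W$ with $T\le b'$ satisfies
$\int_0^T|\dot\gamma-X(\gamma)|^2dt\ge\delta T$.
\end{lemma}

\pf{Proof}
Otherwise there are such loops $\gamma_n$ on which the mean of
$|\dot\gamma_n-X|^2$ tends to zero. Iteration preserves this mean, so we may
assume $T_n\in[b'/2,b']$. A subsequence converges uniformly to a
[contractible] periodic orbit of period at most $b'$. It is nonconstant
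because $X\ne0$ on $W$, a contradiction.
\epf

\pf{Proof of Theorem~\ref{t:upper}}
Near $W$ set $V=J_1X/|X|^2$, $\lambda=\omega(\cdot,V)$ and
$\xi=\ker\lambda\cap\ker dH$. Then $\lambda(X)=dH(V)=1$, the bundle $\xi$ is
$J_1$-invariant, and $\omega=\lambda\wedge dH+\omega_\xi$, where $\omega_\xi$
has kernel spanned by $X$ and $V$. For $0<\epsilon<1$ choose a compatible
$J_\epsilon$ on $M$ such that over $W$
\[
J_\epsilon X=\epsilon V,\qquad J_\epsilon|_\xi=J_1|_\xi .
\]
With $r=H/\epsilon$ we have $dr\circ J_\epsilon=\lambda$ and
$\omega=\epsilon\,\lambda\wedge dr+\omega_\xi$. Write a tangent vector as
$w=\lambda(w)X+dr(w)\,\epsilon V+\zeta$ with $\zeta\in\xi$, and put
$n=(\lambda(w)^2+dr(w)^2)^{1/2}$. Then
\begin{gather}
(\lambda\wedge dr)(w,J_\epsilon w)=n^2,\qquad
\omega_\xi(w,J_\epsilon w)=|\zeta|^2,\label{e:forms}\\
|d\lambda(w,J_\epsilon w)|\le C(\epsilon n^2+n|\zeta|+|\zeta|^2)
\le 2C(\epsilon^{1/2}n^2+\epsilon^{-1/2}|\zeta|^2),\label{e:dlambda}
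\end{gather}
with $C$ independent of $\epsilon$.

We claim that for small $\epsilon$ every [rational] $J_\epsilon$-chain from
$Z_0$ to $Z_\infty$ has area at least $b^2|I|$. As $b^2|I|\ge b^3\max H$ and
$b<1$ is arbitrary, this proves the theorem.

Suppose that for arbitrarily small $\epsilon$ there is such a chain of
smaller area, and regard it as one map $u$ from a disjoint union of surfaces.
The set $I$ contains at least $b|I|/\epsilon$ disjoint open intervals of
length $\epsilon$. So the preimage $S$ under $H$ of one of them contains area
at most $b\epsilon$ of the chain. Therefore
\[
\tau:=\int_{u^{-1}(S)}u^*(\lambda\wedge dr)\le b,\qquad
e:=\int_{u^{-1}(S)}u^*\omega_\xi\le\epsilon .
\]
On $S$ the function $r$ ranges over an interval of length one. A regular
level of $r\circ u$ is a finite union of circles. On them $u^*\lambda$ has no
zero, since $dr\circ J_\epsilon=\lambda$, and it defines the boundary
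orientation of the superlevel set. Let $\ell(r)$ be its integral over the
level. The mean of $\ell$ is $\tau$. By Stokes' theorem and
(\ref{e:dlambda}), two values of $\ell$ differ by at most $4C\sqrt\epsilon$.
Hence $\ell\le b'$ on all regular levels if $\epsilon$ is small.

Parametrize the image of each circle as a loop $\gamma$ with
$\lambda(\dot\gamma)=1$. Its period is at most $b'$, and
$\dot\gamma=X+\zeta$ with $\zeta\in\xi$. [It is contractible, because it
factors through a sphere.] By (\ref{e:forms}),
$u^*\omega_\xi=|\zeta|^2u^*(\lambda\wedge dr)$ along it. We apply
Lemma~\ref{l:gap}, sum over the circles and integrate in $r$. This gives
$e\ge\delta\tau$, and so
\begin{equation}\label{e:small}
\tau+e\le(1+1/\delta)\,\epsilon .
\end{equation}

Now $\tau+e$ is the area of $u$ over $S$ for the $J_\epsilon$-invariant
metric $n^2+|\zeta|^2$. Pass to a sequence $\epsilon\to0$ along which the
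middle value of $H$ on $S$ converges to some $c\in I$. The flow of $V$
identifies $S$ with $H^{-1}(c)\times(-\frac12,\frac12)$, the second
coordinate being $r$ up to a constant. In these coordinates
$\partial_r=\epsilon V$, so $J_\epsilon$ and the metric converge in
$C^\infty$ to an almost Hermitian structure. The image of the chain is
connected and meets $\{H=0\}$ and $\{H=\max H\}$, so it meets the middle
level of $S$. The monotonicity lemma for holomorphic curves \cite{Gr} then
bounds $\tau+e$ below by a positive constant independent of $\epsilon$. This
contradicts (\ref{e:small}).
\epf

\section{Three lemmas for the proof of Theorem~\ref{t:converse}}

We begin with the duality statement. Give $\R^\N$ the product topology and
let $\pi_n\colon\R^\N\to\R^n$ be the projection. Let
$\cK\subset\R^\N\times\R^\N$ be a compact set such that $(\xi,0)\in\cK$
whenever $(\xi,v)\in\cK$. Write $\cK_\xi=\{v\mid(\xi,v)\in\cK\}$ and
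$S=\{\xi\mid\cK_\xi\ne\emptyset\}$. A {\bf trajectory} is a path $\gamma$ in
$S$ with Lipschitz coordinates such that, for almost every $s$, the
derivative $\dot\gamma(s)$ lies in the closed convex hull of
$\cK_{\gamma(s)}$.

\begin{lemma}\label{l:dual}
Let $A_0,A_\infty\subset S$ be nonempty compact sets, and let $0<a<a'$.
Suppose that no trajectory $[0,a']\to S$ starts in $A_0$ and ends in
$A_\infty$. Then there are $n\in\N$, $\kappa<1$ and a smooth function
$F\colon\R^n\to\R$ such that $F<0$ on $\pi_nA_0$, $F>a$ on $\pi_nA_\infty$,
and
\[
dF(\pi_n\xi)\,\pi_nv\le\kappa\qquad\mbox{for all }(\xi,v)\in\cK .
\]
\end{lemma}

\pf{Proof}
We allow two kinds of moves in $\R^n$. A {\it jump} from $\eta$ to any
$\eta'$ costs $n|\eta-\eta'|$. A {\it run} from $\eta$ to $\eta+\tau\pi_nv$,
where $\tau>0$ and $(\xi,v)\in\cK$, is allowed if this whole segment lies
within distance $1/n$ of $\pi_n\xi$. It has duration and cost $\tau$. Let
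$W_n(\eta)$ be the infimum of the costs of finite sequences of moves from
$\pi_nA_0$ to $\eta$. Then $W_n$ is Lipschitz and vanishes on $\pi_nA_0$. For
$(\xi,v)\in\cK$ it satisfies $dW_n\cdot\pi_nv\le1$ almost everywhere on the
open ball of radius $1/n$ about $\pi_n\xi$. If $W_n\ge a'$ on $\pi_nA_\infty$
for some $n$, we get $F$ by mollifying $W_n$ at a small scale, multiplying by
some $\kappa\in(a/a',1)$ and subtracting a small positive constant.

Otherwise, for every $n$ there is a sequence of moves of cost less than $a'$
from $\pi_n\xi_n^0$ to $\pi_n\xi_n^\infty$, with $\xi_n^0\in A_0$ and
$\xi_n^\infty\in A_\infty$. Append a run with data $(\xi_n^\infty,0)$ so that
the total duration of the runs is $a'$. The data of the successive runs form
a step function $(\xi_n,v_n)\colon[0,a']\to\cK$. Put
$\gamma_n(s)=\xi_n^0+\int_0^sv_n$. The jumps have total length at most
$a'/n$, so
\[
|\pi_n\gamma_n(s)-\pi_n\xi_n(s)|\le(a'+1)/n .
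\]
Along a subsequence, each coordinate of $\gamma_n$ converges uniformly. The
limit $\gamma$ has Lipschitz coordinates, and $\xi_n(s)\to\gamma(s)$ for
every $s$. So $\gamma$ is a path in $S$ from $A_0$ to $A_\infty$. Let $l$ be
a finite rational linear combination of coordinates. By compactness of $\cK$,
\[
\limsup_n l(v_n(s))\le\max\{l(v)\mid v\in\cK_{\gamma(s)}\},
\]
and the right side is bounded and upper semicontinuous in $s$. By Fatou's
lemma on subintervals, it bounds $l(\dot\gamma(s))$ almost everywhere. There
are countably many $l$, so the Hahn--Banach theorem shows that $\gamma$ is a
trajectory. This is a contradiction.
\epf

We now build a set $\cK$ from a compatible $J$. Embed $M$ isometrically in
$\R^d$ for the metric $\omega(\cdot,J\cdot)$. Extending $J$ by zero on normal
vectors makes it a function on $M$ with values in skew-symmetric $d\times d$
matrices, and we extend this function smoothly to $\R^d$. In this section $C$
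denotes constants independent of the curves considered.

For a function $\varphi$ on $\R$ with a period $T\le1$, let $\av\varphi$ be
its mean and $\|\varphi\|=\av{|\varphi|^2}^{1/2}$. For $0<\lambda\le1$ let
\[
L_\lambda\varphi(t)=\lambda\int_{-\infty}^te^{\lambda(\tau-t)}
\varphi(\tau)\,d\tau .
\]
This is the unique periodic solution of $\dot y=\lambda(\varphi-y)$. The
operator $\varphi\mapsto\dot y$ multiplies the Fourier mode $e^{i\nu t}$ by
$i\nu\lambda/(\lambda+i\nu)$. Hence
\begin{equation}\label{e:L}
\av{L_\lambda\varphi}=\av\varphi,\qquad
\sup|L_\lambda\varphi-\av\varphi|\le\lambda\,\|\varphi-\av\varphi\| .
\end{equation}
Put $\lambda_j=(1+1/j)/2$ for $j\ge1$, so that $\lambda_1=1$. Consider the
Hilbert space and the bounded linear maps
\[
\cH=L^2\bigl((-\infty,0),e^{t/2}dt;\R^d\bigr),\qquad
\ell_j(\varphi)=\lambda_j\int_{-\infty}^0e^{\lambda_jt}\varphi(t)\,dt .
\]
The Laplace transform of $\varphi\in\cH$ is holomorphic for
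${\rm Re}\,\lambda>1/4$, and $\lambda_j\to1/2$. So the $\ell_j$ separate the
points of $\cH$, and their components span a dense subspace of its dual. If
$\varphi$ has a period $T\le1$, then $|\varphi|_\cH\le C\|\varphi\|$ and
$\ell_j(\varphi)=L_{\lambda_j}\varphi(0)$.

For $x\colon\R\to\R^d$ periodic and locally square integrable, define
\[
c=\av x,\quad \rho=\|x-c\|^2,\quad B=\av{(x-c)\otimes L_1(x-c)},\quad
Y_j=\rho\,\ell_j(x),
\]
and $\Theta(x)=(c,\rho,B,Y_1,Y_2,\dots)\in\R^\N$. We use the same letters for
the corresponding coordinates of $\R^\N$. A point $x_0\in M$, viewed as a
constant curve, has $\Theta(x_0)=(x_0,0,0,\dots)$.

Let $\cX$ be the set of nonconstant curves $x\colon\R\to M$ of class
$W^{1,2}_{loc}$ with a period $T\le1$, and put $E(x)=\|\dot x\|^2$. The
oscillation of $x$ is at most $T\sqrt E$, so $\rho\le T^2E\le E$. Let
$D\Theta(x)$ be the derivative of $\Theta$ at $x$ in the direction
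$w=J(x)\dot x$. Explicitly,
\begin{align*}
Dc&=\av{(J(x)-J(c))\dot x},\qquad D\rho=2\av{(x-c)\cdot w},\\
DB&=\av{w\otimes L_1(x-c)}+\av{(x-c)\otimes L_1w},\\
DY_j&=D\rho\;\ell_j(x)+\rho\,\ell_j(w).
\end{align*}
By (\ref{e:L}), every coordinate satisfies
\begin{equation}\label{e:DTheta}
|D\Theta_i(x)|\le C\sqrt{\rho E}\le CE .
\end{equation}
Therefore
\begin{equation}\label{e:K}
\cK=\mbox{closure of }\{(\Theta(x),\theta D\Theta(x))\mid
x\in\cX,\ 0\le\theta\le1/E(x)\}
\end{equation}
is a compact set of the kind considered in Lemma~\ref{l:dual}. On its
projection $S$ we have $|B|+|Y_j|\le C\rho$ and
${\rm dist}(c,M)\le\sqrt\rho$. Since constants are limits of small loops, the
points of $S$ with $\rho=0$ are exactly the $\Theta(x_0)$ with $x_0\in M$.

The second part of the next lemma explains the role of $B$: it prevents a
trajectory from drifting along the constant loops. For $x_0\in M$ let
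$\beta_{x_0}$ be the linear form on $\R^d\otimes\R^d$ with
$\beta_{x_0}(e\otimes e')=-e\cdot J(x_0)e'$.

\begin{lemma}\label{l:fibres}
{\rm (i)} Let $\xi\in S$ have $\rho>0$. If $\cK_\xi\ne\{0\}$, then
$\xi=\Theta(x)$ for a unique $x\in\cX$, and
$\cK_\xi=\{\theta D\Theta(x)\mid0\le\theta\le1/E(x)\}$.

\noindent{\rm (ii)} There is a constant $C_0$ such that, for $x_0\in M$ and
$v$ in the closed convex hull of $\cK_{\Theta(x_0)}$, the $c$- and
$B$-components of $v$ satisfy $|v_c|^2\le C_0\,\beta_{x_0}(v_B)$.
\end{lemma}

\pf{Proof}
Let $(\xi,v)=\lim(\Theta(x_n),\theta_nD\Theta(x_n))$, where $x_n\in\cX$ has
period $T_n\le1$, $E_n=E(x_n)$ and $0\le\theta_n\le1/E_n$.

(i) Suppose $v\ne0$. By (\ref{e:DTheta}) the $E_n$ are bounded. Since
$\rho(x_n)\le T_n^2E_n$, both $T_n$ and $E_n$ stay away from zero. Along a
subsequence $T_n$, $E_n$ and $\theta_n$ converge, and the loops
$x_n(T_n\,\cdot)$ converge uniformly and weakly in $W^{1,2}$. We obtain
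$x\in\cX$ with $\Theta(x)=\xi$ and $E(x)\le\lim E_n$. As $D\Theta$ is linear
in $\dot x$, also $D\Theta(x_n)\to D\Theta(x)$. Thus $v=\theta D\Theta(x)$
with $\theta=\lim\theta_n\le1/E(x)$. The curve $x$ is determined by the
numbers $\ell_j(x)=Y_j/\rho$.

(ii) The inequality defines a closed convex set, so it is enough to prove it
for $v\in\cK_{\Theta(x_0)}\setminus\{0\}$. Here $\rho(x_n)\to0$, and
$|\theta_nD\Theta_i(x_n)|\le C(\rho(x_n)/E_n)^{1/2}$. Hence $E_n\to0$, and
$x_n\to x_0$ uniformly.

Consider any $x\in\cX$ with $E\le1$, and put $J_0=J(x(0))$ and $y=L_1x$. Then
$\|w-J_0\dot x\|\le CE$ and $L_1\dot x=\dot y$. Integration by parts and the
skew symmetry of $J_0$ give
\begin{align*}
\beta_{x(0)}(DB)
&=-\av{J_0\dot x\cdot J_0(y-c)}-\av{(x-c)\cdot J_0J_0\dot y}+O(E^{3/2})\\
&=2\av{J_0(x-c)\cdot J_0\dot y}+O(E^{3/2}).
\end{align*}
Each nonzero frequency satisfies $|\nu|\ge2\pi$, so
${\rm Re}\,\frac{i\nu}{1+i\nu}\ge\frac12$. The main term is therefore at
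least $\|J_0(x-c)\|^2$. The component of $x(t)-x(0)$ normal to $T_{x(0)}M$ is
$O(E)$, and hence so is that of $x(t)-c$. Thus
$\|J_0(x-c)\|^2\ge\rho-CE^2$, and
\[
\rho\le\beta_{x(0)}(DB)+CE^{3/2}.
\]
For $0\le\theta\le1/E$, (\ref{e:DTheta}) now yields a constant $C_0$ with
\[
|\theta Dc|^2\le C_0\,\theta\rho\le C_0\,\beta_{x(0)}(\theta DB)+C\sqrt E .
\]
Apply this to $x_n$ and pass to the limit.
\epf

\begin{lemma}\label{l:chain}
Let $x_0\ne x_\infty$ be points of $M$. If a trajectory
$\gamma\colon[0,a']\to S$ of the set {\rm(\ref{e:K})} joins $\Theta(x_0)$ to
$\Theta(x_\infty)$, then there is a rational $J$-chain from $x_0$ to
$x_\infty$ of area at most $a'$.
\end{lemma}

\pf{Proof}
Write $c(s),\rho(s),B(s),Y_j(s)$ for the coordinates of $\gamma(s)$. Let
$(s_-,s_+)$ be a component of $\{\rho>0\}$. In Steps 1--3 we find a
nonconstant $J$-holomorphic sphere through $c(s_-)$ and $c(s_+)$ of area at
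most $s_+-s_-$.

\medskip\noindent{\it Step 1: a path in $\cH$.}
For $s\in(s_-,s_+)$ write $\gamma(s)=\lim\Theta(x_n)$ with $x_n\in\cX$. A
weak limit point $u_s\in\cH$ of the $x_n$ satisfies
\begin{equation}\label{e:us}
\ell_j(u_s)=Y_j(s)/\rho(s),\qquad |u_s-c(s)|_\cH\le C\sqrt{\rho(s)},
\end{equation}
and the first condition determines it. Let $\Omega$ be the measurable set of
$s\in(s_-,s_+)$ at which $\dot\gamma(s)$ exists, is nonzero, and lies in the
closed convex hull of $\cK_{\gamma(s)}$. By Lemma~\ref{l:fibres}(i), for
$s\in\Omega$ the function $u_s$ is the restriction of a curve in $\cX$, and
$\dot\gamma(s)=\theta(s)D\Theta(u_s)$ with $0<\theta(s)\le1/E(u_s)$. Put
$V_s=\theta(s)J(u_s)\partial_tu_s$ on $\Omega$, and $\theta(s)=0$, $V_s=0$
elsewhere. The quotient rule gives $\frac d{ds}\ell_j(u_s)=\ell_j(V_s)$ almost
everywhere. So $V$ is weakly measurable, hence measurable. Moreover
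$|V_s|_\cH\le C\rho(s)^{-1/2}$ and $\theta(s)\le1/\rho(s)$ are locally
bounded. It follows that
\begin{equation}\label{e:integral}
u_{s'}-u_s=\int_s^{s'}V_\tau\,d\tau\quad\mbox{in }\cH .
\end{equation}
The functionals $|\partial_t\varphi|_\cH$ and
$\frac1n\int_{-n}^0|\partial_t\varphi|^2dt$ are lower semicontinuous on
$\cH$. Hence $\theta(s)=|V_s|_\cH/|\partial_tu_s|_\cH$ and $E(u_s)$ are
measurable on $\Omega$.

\medskip\noindent{\it Step 2: change of time.}
Let $\sigma(s)$ be a primitive of $\theta$, with limits
$\sigma_\pm\in[-\infty,\infty]$ at $s_\pm$. As $\rho$ is not constant,
$\Omega$ has positive measure and $\sigma_-<\sigma_+$. By (\ref{e:integral}),
$u_s$ is constant wherever $\sigma$ is. So $u_s=U(\sigma(s))$ for a
continuous path $U$ in $\cH$. By (\ref{e:us}), $U(\sigma)\to c(s_\pm)$ as
$\sigma\to\sigma_\pm$. If $\sigma_\pm$ is finite, extend $U$ beyond it by the
constant $c(s_\pm)$, so that $U$ is defined and continuous on $\R$. The
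locally Lipschitz function $\sigma(s)$ maps the complement of $\Omega$ to a
null set. The substitution $d\sigma=\theta\,ds$ therefore gives
\begin{equation}\label{e:energy}
\int_\R E(U(\sigma))\,d\sigma=\int_\Omega\theta(s)E(u_s)\,ds\le s_+-s_-,
\end{equation}
and it turns (\ref{e:integral}) into
$U(\sigma')-U(\sigma)=\int_\sigma^{\sigma'}J(U)\partial_tU$. Consequently
$U(\sigma,t)$ is a map of class $W^{1,2}_{loc}$ from $\R\times(-\infty,0)$ to
$M$ with $\partial_\sigma U=J(U)\partial_tU$ almost everywhere.

\medskip\noindent{\it Step 3: the sphere.}
A weakly $J$-holomorphic map of class $W^{1,2}_{loc}$ from a surface to $M$
is smooth \cite{Ye}. Indeed,
\[
\Delta U=\partial_\sigma(J(U))\,\partial_tU-\partial_t(J(U))\,\partial_\sigma U
\]
is a sum of Jacobians. So $U$ is continuous by Wente's lemma, and continuous
weak solutions of such a system are smooth (see \cite{He}). Choose
$s\in\Omega$ and a period $T\le1$ of $u_s$. The $J$-holomorphic maps
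$U(\sigma,t)$ and $U(\sigma,t-T)$ agree on the half-line $\sigma=\sigma(s)$,
hence everywhere by unique continuation \cite[\S2.3]{MS}. Thus $U$ defines a
nonconstant $J$-holomorphic map from $\R\times\R/T\Z$ to $M$. Its area is $T$
times the integral in (\ref{e:energy}). By removal of singularities
\cite[Theorem 4.1.2]{MS} it extends to a sphere, with values $c(s_\pm)$ at
the poles.

\medskip\noindent{\it Step 4: the chain.}
The areas of nonconstant $J$-holomorphic spheres have a positive lower bound
\cite[Proposition 4.1.4]{MS}. So $\{\rho>0\}$ has finitely many components,
and its complement is a finite union of points and closed intervals. On such
an interval $B\equiv0$, so $\dot c=0$ almost everywhere by
Lemma~\ref{l:fibres}(ii). Hence $c$ is constant there. Since
$x_0\ne x_\infty$, there is at least one sphere, and the spheres form the
required chain.
\epf

\section{Proofs of Theorems~\ref{t:converse} and \ref{t:equality}}

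We keep the notation of Section~3 and assume the hypotheses of
Theorem~\ref{t:converse}. By a {\bf filter} we mean an equation
\begin{equation}\label{e:filter}
\dot y=\Lambda\bigl(f(x,y)-y\bigr),\qquad
y=(y',y'')\in\R^{k'}\times\R^{k''}=\R^k,
\end{equation}
where $\Lambda$ is diagonal with entries $\Lambda_i\in(0,1]$, and
$f\colon M\times\R^k\to\R^k$ is smooth and bounded, has bounded derivatives,
and has the form $f(x,y)=(f'(x),f''(x,y'))$. For a smooth periodic curve
$x(t)$, solving first for $y'$ and then for $y''$ gives a unique periodic
solution $y$, with the same period. Likewise there is a unique periodic
solution $\eta$ of
\begin{equation}\label{e:eta}
\dot\eta=\Lambda\bigl(\partial_xf\,J\dot x+\partial_yf\,\eta-\eta\bigr).
\end{equation}
It is the derivative of $y$ when $x$ is varied in the direction $J\dot x$. We
write $q(y)=y\cdot\Lambda y$.

\begin{proposition}\label{p:filter}
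There are a filter with $k\ge2$ and a compactly supported smooth function
$G\colon\R^k\to\R$ with the following properties.
\begin{description}
\item[(i)] For every smooth $x\in\cX$, the periodic solutions of
{\rm(\ref{e:filter})} and {\rm(\ref{e:eta})} satisfy $\av{dG(y)\,\eta}<E(x)$.
\item[(ii)] For all $y\in\R^k$ we have $G(y)-q(y-f(x,y))<0$ if $x\in Z_0$,
and $G(y)+q(y-f(x,y))>a$ if $x\in Z_\infty$.
\end{description}
\end{proposition}

\pf{Proof}
Choose $a'$ with $a<a'<d^0_J(Z_0,Z_\infty)$. By Lemma~\ref{l:chain}, we may
apply Lemma~\ref{l:dual} to $A_0=\Theta(Z_0)$ and $A_\infty=\Theta(Z_\infty)$.
This gives $n$, $\kappa<1$ and $F$ with
\begin{equation}\label{e:F}
dF(\pi_n\Theta(x))\,\pi_nD\Theta(x)\le\kappa E(x)\qquad(x\in\cX).
\end{equation}
Put $m(x,y_1)=(x,|x|^2,x\otimes y_1)$. For a periodic curve $x$ let
\[
y'=(L_{\lambda_1}x,\dots,L_{\lambda_n}x),\qquad
\tilde y=\bigl(y',\av{m(x,L_1x)}\bigr).
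\]
Then $\pi_n\Theta(x)$ is a polynomial in $\tilde y(0)$, so
$F(\pi_n\Theta(x))=G(\tilde y(0))$ for a smooth function $G$. Cutting off $m$
and $G$ far away, we make them compactly supported and keep this identity for
all curves in a neighborhood of $M$. Let $\tilde\eta$ be the derivative of
$\tilde y$ in the direction $J\dot x$. Applying (\ref{e:F}) to the time
translates of a smooth $x\in\cX$ gives
\[
dG(\tilde y(t))\,\tilde\eta(t)\le\kappa E(x)\qquad\mbox{for all }t .
\]

We replace the mean in $\tilde y$ by a slow exponential average. For
$0<\mu\le1$ consider the filter
\[
\dot y_j=\lambda_j(x-y_j)\quad(1\le j\le n),\qquad
\dot y''=\mu\,\bigl(m(x,y_1)-y''\bigr).
\]
Its periodic solution is $y=(y',L_\mu m(x,L_1x))$. By (\ref{e:L}), the
oscillations of $\tilde y$ and of $m(x,L_1x)$ are at most $C\sqrt E$. The
derivative of $m(x,L_1x)$ in the direction $J\dot x$ has norm
$\|\cdot\|$ at most $C\sqrt E$. Using (\ref{e:L}) again, we get
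\[
|\eta|\le C\sqrt E,\qquad
|y-\tilde y|+|\eta-\tilde\eta|\le C\mu\sqrt E,\qquad
\av{\eta-\tilde\eta}=0,
\]
with $C$ independent of $x$ and $\mu$. Hence
\begin{multline*}
\av{dG(y)\eta}-\av{dG(\tilde y)\tilde\eta}
=\av{(dG(y)-dG(\tilde y))\,\eta}\\
+\av{(dG(\tilde y)-dG(\tilde y(0)))(\eta-\tilde\eta)}\le C\mu E .
\end{multline*}
Fix $\mu$ with $\kappa+C\mu<1$. Then (i) holds.

For a point $x\in M$ let $y^*(x)$ be the solution of $y=f(x,y)$. Then
$G(y^*(x))=F(\pi_n\Theta(x))$ is negative on $Z_0$ and exceeds $a$ on
$Z_\infty$. If $L$ is the Lipschitz constant of $f$ in $y$, the triangular
form of $f$ gives $|y-y^*(x)|\le(2+L)|y-f(x,y)|$. Now replace $f$ by
$Nf(x,y/N)$ and $G$ by $G(y/N)$. This multiplies $y$, $\eta$ and $y^*$ by
$N$. It preserves (i), the constant $L$ and the function $G\circ y^*$, and it
gives
\[
|G(y)-G(y^*(x))|\le\frac CN\,|y-f(x,y)|
\le q(y-f(x,y))+\frac{C^2}{4N^2\min\Lambda_i}.
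\]
Since $Z_0$ and $Z_\infty$ are compact, (ii) holds for large $N$.
\epf

\pf{Proof of Theorem~\ref{t:converse}}
{\it Step 1: a Hamiltonian on $M\times\R^{2k}$.} Write $z=(y,p)\in\R^{2k}$
and use the form $\omega\oplus\sum dy_i\wedge dp_i$. Define
\[
H_\infty(x,y,p)=p\cdot\Lambda\bigl(f(x,y)-y\bigr)+G(y).
\]
We claim that every periodic orbit $(x,y,p)$ of period at most $1$ is
constant. Hamilton's equations consist of (\ref{e:filter}) and
\[
\dot p=-\partial_yH_\infty,\qquad
\omega(\dot x,\cdot)=p\cdot\Lambda\,\partial_xf .
\]
The last one gives $|\dot x|^2=p\cdot\Lambda\,\partial_xf\,J\dot x$. With
$\eta$ as in (\ref{e:eta}), it follows that
\[
\frac d{dt}(p\cdot\eta)=|\dot x|^2-dG(y)\,\eta .
\]
Taking means and using Proposition~\ref{p:filter}(i), we see that $x$ is
constant. Then $y$ is constant. Each coordinate of $p''$ now solves an
equation $\dot p_i=\Lambda_ip_i+{\rm const}$, so it is constant by
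periodicity. The same then holds for $p'$.

\medskip\noindent{\it Step 2: passage to a torus.}
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. For $r\ge1$ put
\[
\Pi_r=\chi(|z|/r)\bigl(p\cdot\Lambda f(x,y)+G(y)\bigr),\qquad
H_r=-p\cdot\Lambda y+\Pi_r .
\]
With $C$ independent of $r$, we have
\begin{equation}\label{e:Pi}
|\partial_p\Pi_r|+|\partial_{y''}\Pi_r|\le C,\qquad
|\partial_{y'}\Pi_r|\le C(1+|p''|).
\end{equation}
An orbit of $H_r$ satisfies $\dot y=-\Lambda y+\partial_p\Pi_r$ and
$\dot p=\Lambda p-\partial_y\Pi_r$. On a periodic orbit, evaluate the
equation for each coordinate at the extrema of that coordinate. By
(\ref{e:Pi}) this bounds $y$ and $p''$, and then $p'$, independently of $r$.
So for large $r$ all periodic orbits of $H_r$ lie in $\{|z|<r\}$, where
$H_r=H_\infty$.

Use the symplectic coordinates $\phi=(y-p)/\sqrt2$ and $\psi=(y+p)/\sqrt2$,
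in which $-p\cdot\Lambda y=\frac12\sum\Lambda_i(\phi_i^2-\psi_i^2)$. Choose a
smooth $1$-periodic function $h$ with $h(s)=s^2/2$ for $|s|\le\frac18$,
$h\ge\frac1{128}$ on $[\frac18,\frac78]$, $|h'|\le\frac12$ and $|h''|\le1$.
On $\T=(\R/R\Z)^{2k}$, with $R$ much larger than $r$, define
\[
K=R^2\sum_i\Lambda_i\bigl(h(\phi_i/R)-h(\psi_i/R)\bigr),\qquad H=K+\Pi_r .
\]
Here $\Pi_r$ is extended by zero outside the cube
$\Box=\{|\phi_i|,|\psi_i|\le R/8\}$. Thus $H$ is smooth on $M\times\T$ and
equals $H_r$ on $M\times\Box$.

Every periodic orbit of $H$ of period at most $1$ is constant. Suppose first
that the orbit meets $\{|z|\le2r\}$. In $\Box$ we have $|\dot z|\le C(1+|z|)$
by (\ref{e:Pi}). So for large $R$ the orbit stays in $\Box$. It is then a
periodic orbit of $H_r$, hence of $H_\infty$, and Step 1 applies. Otherwise
it is an orbit of $K$, and $x$ is constant. Each coordinate $\phi_i,\psi_i$
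has speed at most $R/2$, so $z$ lifts to a closed curve in $\R^{2k}$.
Wirtinger's inequality and $|h''|\le1$ give
$2\pi\|\dot z\|\le\|\ddot z\|\le\|\dot z\|$, whence $\dot z=0$.

\medskip\noindent{\it Step 3: the cycles.}
Inside $\Box$ the tori $\T_0$ and $\T_\infty$ are given by $p=y$ and $p=-y$.
Deform $M\times\T_0$ and $M\times\T_\infty$ there to the graphs
\[
p=\pm\bigl(y-\chi(|y|/r_1)f(x,y)\bigr),
\]
and call the resulting closed submanifolds $\Gamma_0$ (upper sign) and
$\Gamma_\infty$ (lower sign). On these graphs
$|H\pm q(y)|\le C(1+|y|)$, with $C$ independent of $r_1$, $r$ and $R$. We
choose the constants in the following order. First take $r_1$ such that
$q(y)-C(1+|y|)>a$ for $|y|\ge r_1$. Next take $r$ as in Step 2, and so large
that the graphs over $\{|y|\le2r_1\}$ lie in $\{|z|<r\}$. Finally take $R$ as
in Step 2, with $R^2\min\Lambda_i>128a$.

Away from the parts of the graphs with $|y|\le r_1$, we then have $H<0$ on
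$\Gamma_0$ and $H>a$ on $\Gamma_\infty$. On those parts,
$H=G(y)\mp q(y-f(x,y))$. By Proposition~\ref{p:filter}(ii), $H$ is therefore
negative on the set
\[
\widehat Z_0=\bigl(\Gamma_0\cap(Z_0\times\T)\bigr)\cup(M\times\{z_0\}),
\qquad z_0\in\T_0\setminus\Box .
\]
This is a compact connected subset of $\Gamma_0$. It contains a carrier of
$\alpha_0\times[\T_0]$, because $\Gamma_0$ is isotopic to $M\times\T_0$
fibrewise over $M$. Take a compact connected neighborhood of $\widehat Z_0$
in $\Gamma_0\cap\{H<0\}$ with smooth boundary, thicken it by a small normal
disc bundle, and round the corners. We get a compact submanifold
$P\subset\{H<0\}$ of codimension zero with $\widehat Z_0\subset\Int\,P$. Its
boundary is connected, since the discs have dimension $k\ge2$. In the same
way we get $P'\subset\{H>a\}$, with connected boundary, whose interior
contains a carrier of $\alpha_\infty\times[\T_\infty]$. Put
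$Q=(M\times\T)\setminus\Int\,P'$.

Choose regular values $0<c_0<c_1<a$ of $H$ close to $0$ and $a$. Let $g$ be a
smooth function which vanishes on $(-\infty,c_0]$, is constant on
$[c_1,\infty)$, and has $0<g'\le1$ in between. Then $g\circ H$ satisfies
(a)--(c) with $P$ and $Q$. Its nonconstant orbits are orbits of $H$ traversed
at no greater speed, so none of them is fast and periodic. Its maximum can be
made arbitrarily close to $a$.
\epf

\pf{Proof of Theorem~\ref{t:equality}}
By the definitions and Theorem~\ref{t:upper},
\[
C^{(2)}_{HZ}\le C^{(2\circ)}_{HZ}\le\Ch_0
\qquad\mbox{and}\qquad C^{(2)}_{HZ}\le\Ch\le\Ch_0 ,
\]
and the same inequalities hold for the stabilizations.
Theorem~\ref{t:converse} says that $\Ch_0\le\widehat C^{(2)}_{HZ}$. Apply
this to each $M\times\T$. A product of standard tori is standard, so
$\widehat\Ch_0\le\widehat C^{(2)}_{HZ}$, and the four stabilizations agree.
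Finally, Theorem~\ref{t:upper} and (G5) give $\widehat\Ch_0\le\GW_0$.
\epf

\section{Proof of Theorem~\ref{t:example}}

Curves on a K3 surface disappear under deformation, but they can be counted
in two-parameter families \cite{BL}. We use a bundle of K3 surfaces in which
the count survives as a class of order two.

Let $Y\to\CP^1$ be an elliptic K3 surface with irreducible fibres $F$ and a
section $\sigma$, and let $\iota$ be the fibrewise inversion. The class
$2\sigma+5F$ has square $12$, degree $1$ on $\sigma$, and degree at least $2$
on every other irreducible curve. So it contains an $\iota$-invariant
K\"ahler form $\omega_Y$.

Let $\iota'$ be the involution ${\rm diag}(1,1,1,-1,-1,-1)$ of $\CP^5$, and
let $\widetilde N$ be the intersection of three general invariant quartics.
This is a smooth simply connected surface with canonical bundle ${\cal O}(6)$.
It misses the two fixed planes of $\iota'$. Give it an invariant K\"ahler
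form in twice the hyperplane class. Define
\[
\widetilde M=Y\times\widetilde N,\qquad M=\widetilde M/(\iota,\iota'),\qquad
N=\widetilde N/\iota',
\]
and let $\omega$ on $M$ be induced by the product form. There is a projection
$M\to\CP^1\times N$. Let $\alpha$ be the class of a fibre of $M\to\CP^1$, and
$A$ the class of the image of $\sigma\times pt$. Then
$\omega(\pi_2(M))=\Z$ and $\omega(A)=A\cdot\alpha=1$.

\medskip\noindent{\it Step 1: the Gromov--Witten invariants vanish.}
Let $A'\ne0$. Suppose that some holomorphic stable map in class $A'$ has
nonconstant projection to $N$. Its preimage in $\widetilde M$ has Chern
number at most $-6$, so $c_1(A')\le-3$. The expected complex dimension
$c_1(A')+1-g$ is then negative for all $g$, and (G3) applies.

Otherwise every stable map in class $A'$ lies in a fibre of $M\to N$, and so
it lifts to $\widetilde M$. By (G4), the invariants of $A'$ are determined by
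invariants of $\widetilde M$ in nonzero classes from $H_2(Y)$. These vanish
by (G1), because $Y$ has small K\"ahler deformations containing no curves.

The invariants of the zero class with two insertions $\alpha$ vanish as well,
by (G1), since $\alpha$ has two disjoint carriers. Hence
$\GW=\GW_0=+\infty$.

\medskip\noindent{\it Step 2: a regular almost complex structure.}
We have $TY|_\sigma={\cal O}(2)\oplus{\cal O}(-2)$, and $\iota$ acts on the
summands by $1$ and $-1$. So the linearized Cauchy--Riemann operator at
$\sigma$ has cokernel $H^1({\cal O}(-2))\cong\R^2$, on which $\iota$ acts by
$-1$. Its kernel consists of the infinitesimal reparametrizations. As
$\sigma$ is embedded, the infinitesimal variations of the compatible almost
complex structure map onto the cokernel \cite[Proposition 3.2.1]{MS}. This
map is equivariant, so some plane of anti-invariant variations maps
isomorphically onto the cokernel. Exponentiating this plane gives
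$\omega_Y$-compatible structures $J_t$, $t\in\R^2$, with $J_0$ the given
complex structure and $\iota^*J_t=J_{-t}$.

By the implicit function theorem, $(0,\sigma)$ is isolated among the pairs
consisting of $t$ and an unparametrized $J_t$-holomorphic sphere. Also,
$\sigma$ is the only $J_0$-holomorphic curve of area one. By Gromov
compactness there is therefore no $J_t$-holomorphic sphere of area one for
small $t\ne0$.

Let $s\colon\widetilde N\to\R^2$ be a small smooth map, transverse to zero,
with $s\circ\iota'=-s$. Its zero set descends to a closed surface
$\Sigma\subset N$. The class $[\Sigma]\in H_2(N;\Z_2)$ is Poincar\'e dual to
$w^2$, where $w\in H^1(N;\Z_2)$ classifies the double cover. Since
$\widetilde N$ is simply connected, the classifying map
$N\to\R P^\infty$ is injective on $H^2(\,\cdot\,;\Z_2)$. Hence $w^2\ne0$ and
$[\Sigma]\ne0$.

The structure which equals $J_{s(b)}\oplus i$ along $Y\times\{b\}$ descends
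to a compatible structure $J$ on $M$. A $J$-holomorphic sphere of area one
has constant projection to $N$, since the areas of spheres in $\widetilde N$
are even. So the $J$-holomorphic spheres in class $A$ are the images of
$\sigma\times\{b\}$ with $s(b)=0$. They are regular. Indeed, the linearized
operator is triangular. Its part in the direction of $N$ is surjective with
kernel $T_b\widetilde N$, and this kernel maps onto the cokernel of the
vertical part because $ds(b)$ is onto. The moduli space with one marked point
is thus $\sigma\times\Sigma$. Evaluation followed by the projection sends its
fundamental class to
\begin{equation}\label{e:mod2}
[\CP^1]\times[\Sigma]\ne0\quad\mbox{in }H_4(\CP^1\times N;\Z_2).
\end{equation}

\medskip\noindent{\it Step 3: conclusion.}
The class $A$ has the least positive area among spherical classes. So all
holomorphic spheres in class $A$ are simple, and no bubbling occurs. Suppose
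that a compatible $J'$ had no sphere in class $A$. Then $J'$ would be regular
for $A$, and a generic path from $J$ to $J'$ would give a compact
null-bordism of the evaluation map \cite[\S3.1]{MS}. This contradicts
(\ref{e:mod2}). Hence every compatible structure has a sphere in class $A$.
As $A\cdot\alpha\ne0$, this sphere meets every carrier of $\alpha$. Thus
$\Ch_0\le1$, and Theorem~\ref{t:upper} gives $C^{(2\circ)}_{HZ}\le\Ch_0$.

Finally, let $P$ and $Q$ be the preimages of two concentric small discs of
regular values of $M\to\CP^1$. Their boundaries are connected, because the
fibres are. A suitable radial function pulls back to a nonconstant function
satisfying (a)--(c), and a small positive multiple of it has no nonconstant
fast periodic orbit \cite[Lemma 2.2]{Lu}. So $C^{(2)}_{HZ}>0$.
\epf

\section{Proofs of Corollary~\ref{c:values} and Example~\ref{x:dP}}

\pf{Proof of Corollary~\ref{c:values}}
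(i) Let $\mu\in(0,+\infty]$ be the least area of a rational curve through a
very general point $x_0\notin D$. For the integrable structure $J$ we have
$\Ch_0\ge d^0_J(\{x_0\},D)\ge\mu$. If $\mu<+\infty$, the theorem of Koll\'ar
and Ruan \cite{Ko,Ru} says that the class $A$ of a rational curve of least
area through $x_0$ has a nonzero genus zero invariant with a point insertion.
Since $A\cdot D>0$, (G2) gives $\GW_0\le\mu$. Now apply
Theorem~\ref{t:equality}.

(ii) We use two standard facts in dimension four; see \cite{Mc},
\cite[Appendix E]{MS} and \cite[Chapter 7]{We}. First, distinct simple
$J$-holomorphic spheres intersect positively, and finitely many of them can
be perturbed to symplectically immersed spheres whose intersections and
self-intersections are transverse positive double points. Second, if a class
$A$ with $c_1(A)\ge2$ is represented by a symplectically immersed sphere with
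only such double points, then its genus zero invariant with $c_1(A)-1$ point
insertions is positive.

Choose $J$ and two points $x_0,x_\infty$ generically. By the dimension
formula, every simple $J$-holomorphic sphere has $c_1\ge1$. It has $c_1\ge2$
if it contains one of the two points, and $c_1\ge3$ if it contains both.
Given a rational chain from $x_0$ to $x_\infty$, we may assume without
increasing its area that its spheres are simple and distinct. Its total class
$A$ then has $c_1(A)\ge3$. Perturb the spheres as above and resolve one
intersection point of each consecutive pair. The second fact and (G2) give
$\GW_0\le\omega(A)$. Hence $\GW_0\le d^0_J(\{x_0\},\{x_\infty\})\le\Ch_0$,
and Theorem~\ref{t:equality} applies.
\epf

\pf{Proof of Example~\ref{x:dP}}
The surface is a blow-up of $\CP^2$ at seven points. It is simply connected,
so $C^{(2)}_{HZ}=C^{(2\circ)}_{HZ}$. Two general points lie on exactly one
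anticanonical curve. This is a smooth elliptic curve of area $2$, and it is
regular because its normal bundle has degree $2$. Thus $\GW\le2$, and
$C^{(2)}_{HZ}\le2$ by Theorem~\ref{t:upper}. Likewise, the line through the
two points gives $\GW_0\le3$.

A rational curve through a very general point $x_0$ is free, so its area is
at least $2$. Those of area $2$ are rigid among the curves through $x_0$, so
there are at most countably many. If $x_\infty$ lies on none of them, then
$d^0_J(\{x_0\},\{x_\infty\})\ge3$. Hence $\Ch_0\ge3$, and
Theorem~\ref{t:equality} completes the proof.
\epf

\section{Appendix: Properties of Gromov--Witten invariants}

As in \cite{Lu}, the invariants $\Psi_{A,g,m}$ are the rational invariants
defined by a virtual fundamental class on the space of stable maps; see
\cite{LT,Ru} and the appendix of \cite{Lu}. We use the following standard
properties. Here $\dim M=2n$.
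\begin{description}
\item[(G1)] The invariants are unchanged by deformations of $\omega$. If
$\Psi_{A,g,m}(C;\alpha_1,\dots,\alpha_m)\ne0$, then for every compatible $J$
and all carriers $Z_i$ of $\alpha_i$ there is a $J$-holomorphic stable map of
genus $g$ and class $A$ which meets each $Z_i$.
\item[(G2)] Adding an insertion $\beta\in H_{2n-2}(M;\Q)$, and pulling back
$C$ by the forgetful map, multiplies an invariant of class $A$ by
$A\cdot\beta$.
\item[(G3)] If $A\ne0$ and $c_1(A)+(n-3)(1-g)<0$, then all genus $g$
invariants of class $A$ vanish.
\item[(G4)] Let $\widetilde M\to M$ be a double covering. Suppose that for
some compatible $J$ all stable maps of genus $g$ and class $A$ lift. Then
twice an invariant of $A$ is the sum of the corresponding invariants of
$\widetilde M$ over the classes projecting to $A$, with the insertions pulled
back. This holds because the moduli space upstairs is a double cover of the
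one downstairs, with the same deformation theory.
\item[(G5)] For a standard torus $\T$ and $A\in H_2(M;\Z)$,
\begin{multline*}
\Psi^{M\times\T}_{A,0,m+2}\bigl(C;\alpha_0\times[\T_0],
\alpha_\infty\times[\T_\infty],\beta_1\times[\T],\dots,\beta_m\times[\T]\bigr)\\
=\pm\Psi^M_{A,0,m+2}(C;\alpha_0,\alpha_\infty,\beta_1,\dots,\beta_m).
\end{multline*}
Indeed, for a product almost complex structure the $\T$-component of a genus
zero stable map is constant and unobstructed. So the virtual class is the
product of that of $M$ with $[\T]$, as in the proof of
\cite[Proposition 7.4]{Lu}.
\end{description}

\begin{thebibliography}{AFS}

\bibitem[AFS]{AFS} P. Albers, U. Frauenfelder and F. Schlenk, Hamiltonian
delay equations -- examples and a lower bound for the number of periodic
solutions, {\it Adv. Math.} {\bf 373} (2020).

\bibitem[Be]{Be} G. Beiner, The ECH and alternative ECH capacities of closed
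symplectic 4-manifolds, arXiv:2608.19042.

\bibitem[BL]{BL} J. Bryan and N. C. Leung, The enumerative geometry of K3
surfaces and modular forms, {\it J. Amer. Math. Soc.} {\bf 13} (2000).

\bibitem[Ca]{Ca} A. Caviedes Castro, Hofer--Zehnder capacity and Bruhat
graph, {\it Algebr. Geom. Topol.} {\bf 20} (2020).

\bibitem[FH]{FH} J. W. Fish and H. Hofer, Almost existence from the feral
perspective and some questions, {\it Ergodic Theory Dynam. Systems} {\bf 42}
(2022); arXiv:2006.16351.

\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic
manifolds, {\it Invent. Math.} {\bf 82} (1985).

\bibitem[He]{He} F. H\'elein, {\it Harmonic Maps, Conservation Laws and
Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem[HV]{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the
presence of holomorphic spheres, {\it Comm. Pure Appl. Math.} {\bf 45}
(1992).

\bibitem[Hu]{Hu} M. Hutchings, An elementary alternative to ECH capacities,
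{\it Proc. Natl. Acad. Sci. USA} {\bf 119} (2022).

\bibitem[HS]{HS} T. Hwang and D. Y. Suh, Symplectic capacities from
Hamiltonian circle actions, {\it J. Symplectic Geom.} {\bf 15} (2017);
arXiv:1305.2989.

\bibitem[Ko]{Ko} J. Koll\'ar, Low degree polynomial equations: arithmetic,
geometry and topology, in {\it European Congress of Mathematics (Budapest,
1996)}, Vol. I, Birkh\"auser, 1998.

\bibitem[LT]{LT} G. Liu and G. Tian, Weinstein conjecture and GW-invariants,
{\it Commun. Contemp. Math.} {\bf 2} (2000).

\bibitem[Lu]{Lu} G. Lu, Gromov--Witten invariants and pseudo symplectic
capacities, {\it Israel J. Math.} {\bf 156} (2006); arXiv:math/0103195.

\bibitem[Ma]{Ma} N. MacDonald, {\it Time Lags in Biological Models}, Lecture
Notes in Biomathematics 27, Springer, 1978.

\bibitem[Mc]{Mc} D. McDuff, Immersed spheres in symplectic 4-manifolds,
{\it Ann. Inst. Fourier} {\bf 42} (1992).

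\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and
Symplectic Topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem[Pr]{Pr} R. Prasad, High-dimensional families of holomorphic curves
and three-dimensional energy surfaces, arXiv:2405.01106.

\bibitem[Ru]{Ru} Y. Ruan, Virtual neighborhoods and pseudo-holomorphic
curves, {\it Turkish J. Math.} {\bf 23} (1999).

\bibitem[Us]{Us} M. Usher, Deformed Hamiltonian Floer theory, capacity
estimates, and Calabi quasimorphisms, {\it Geom. Topol.} {\bf 15} (2011);
arXiv:1006.5390.

\bibitem[Vi]{Vi} R. Vinter, Convex duality and nonlinear optimal control,
{\it SIAM J. Control Optim.} {\bf 31} (1993).

\bibitem[We]{We} C. Wendl, {\it Holomorphic Curves in Low Dimensions},
Lecture Notes in Mathematics 2216, Springer, 2018.

\bibitem[Ye]{Ye} R. Ye, Gromov's compactness theorem for pseudo holomorphic
curves, {\it Trans. Amer. Math. Soc.} {\bf 342} (1994).

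\end{thebibliography}

\end{document}
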